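\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bsE}{\boldsymbol{E}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eE}{\mathscr{E}}
\newcommand{\eH}{\mathscr{H}}
\newcommand{\eR}{\mathscr{R}}
\newcommand{\eZ}{\mathscr{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cs}{\check{s}}
\newcommand{\tsi}{\check{\sigma}}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\Sym}{Sym}
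\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Random Morse functions without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicolaescu's theorem on the white noise limit of the expected number of critical points, and of the distribution of critical values, of a Gaussian series of Laplace eigenfunctions on a compact Riemann manifold. The spectral input is proved from scratch, using one application of Duhamel's formula and an elliptic induction. It needs no parametrix and no symbolic calculus. The error term improves from $O(\ve)$ to $O(\ve^2)$, and weak convergence improves to convergence in total variation. The same argument proves the companion theorem, which recovers the metric and its curvature from the random function, without computing any curvature term.
\end{abstract}

\maketitle
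\tableofcontents

\section{Overview}

\subsection{The setup}
Let $(M,g)$ be a smooth, closed, connected Riemann manifold of dimension $m>1$ and volume $1$. Let $(\Psi_k)_{k\ge0}$ be a real orthonormal basis of eigenfunctions of the Laplacian $\Delta_g\geq 0$, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. The \emph{weight} is an even Schwartz function $w:\bR\to[0,\infty)$ that is not identically zero. Given $\ve>0$ and independent standard Gaussian variables $X_k$, we form a random function and its covariance kernel,
\[
u^\ve=\sum_{k\ge0}X_k\,w\bigl(\ve\sqrt{\lambda_k}\bigr)^{\frac12}\Psi_k,\qquad
\eE^\ve(p,q)=\sum_{k\ge0}w\bigl(\ve\sqrt{\lambda_k}\bigr)\Psi_k(p)\Psi_k(q).
\]
The eigenvalues grow at least like a power of $k$, and each $C^n$-norm of $\Psi_k$ grows at most like a power of $\lambda_k$. Hence both series converge in $C^\infty$, the first one almost surely (a.s.).

For a Borel set $B\subset\bR$, let $\sigma^\ve(B)$ be the expected number of critical points $p$ of $u^\ve$ with $u^\ve(p)\in B$. Thus $N^\ve:=\sigma^\ve(\bR)$ is the expected number of all critical points. In \cite{N}, L.~Nicolaescu found the limit of $\sigma^\ve$ as $\ve\to0$ and showed that it does not depend on $g$. He also showed that $g$ can nevertheless be read off from $u^\ve$. Our purpose is to prove these results by elementary means.

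\subsection{Statements of the main results}
We keep the normalizations of \cite{N}. The weight enters through three positive moments,
\[
(s_m,\;d_m,\;h_m):=\frac1{(2\pi)^m}\int_{\bR^m}\bigl(1,\;\xi_1^2,\;\xi_1^2\xi_2^2\bigr)\,w(|\xi|)\,d\xi,
\]
from which we form
\[
r_m:=\max\Bigl(1,\frac{s_mh_m}{d_m^2}\Bigr),\qquad \cs_m:=\frac{r_md_m^2}{h_m},\qquad \omega_m:=\cs_m-s_m\ge0.
\]
Write $\gamma_v$ for the centered Gaussian measure of variance $v$, or for its density, with $\gamma_0=\delta_0$. Adding to $u^\ve$ an independent constant with law $\gamma_{\omega_m\ve^{-m}}$ replaces $\sigma^\ve$ by
\[
\tsi^\ve:=\gamma_{\omega_m\ve^{-m}}*\sigma^\ve.
\]

The ensemble $\GOE_n^v$ consists of the centered Gaussian symmetric $n\times n$ matrices with covariances $\bsE(a_{ij}a_{kl})=v(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Let $\rho_{n,v}$ be the probability density of a uniformly chosen eigenvalue of such a matrix, and put
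\[
\theta^\pm_{n,v}(x):=\rho_{n,v}(x)\,e^{\pm\frac{x^2}{4v}}.
\]
Finally, $\eR_t:\bR\to\bR$ is multiplication by $t$.

\begin{theorem}\label{th:main}
For small $\ve$ the function $u^\ve$ is a.s.\ Morse, and the following hold as $\ve\to0$.

\smallskip\noindent
{\rm(a)} We have $N^\ve=C_m(w)\,\ve^{-m}\bigl(1+O(\ve^2)\bigr)$, where
\begin{equation}\label{eq:Cm}
C_m(w)=2^{\frac{m+4}2}r_m^{\frac12}\Bigl(\frac{h_m}{2\pi d_m}\Bigr)^{\frac m2}\Gamma\Bigl(\frac{m+3}2\Bigr)\int_\bR\bigl(\gamma_{r_m-1}*\theta^+_{m+1,r_m}\bigr)(y)\,\gamma_1(y)\,dy.
\end{equation}

\noindent
{\rm(b)} The probability measures $\frac1{N^\ve}\bigl(\eR_{1/\sqrt{\cs_m\ve^{-m}}}\bigr)_*\tsi^\ve$ converge in total variation, at the rate $O(\ve^2)$, to the probability measure $\tsi_m$ given by
\[
\tsi_m\;\propto\;\bigl(\gamma_{r_m-1}*\theta^+_{m+1,r_m}\bigr)(y)\,\gamma_1(y)\,dy\;\propto\;\Bigl(\theta^-_{m+1,\frac1{r_m}}*\gamma_{\frac{r_m-1}{r_m}}\Bigr)(y)\,dy.
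\]
\end{theorem}

\begin{corollary}[\textbf{Universality}]\label{cor:main}
The measures $\frac1{N^\ve}\bigl(\eR_{1/\sqrt{\cs_m\ve^{-m}}}\bigr)_*\sigma^\ve$ converge, in the same sense and at the same rate, to the only probability measure $\sigma_m$ that satisfies $\gamma_{\omega_m/\cs_m}*\sigma_m=\tsi_m$.
\end{corollary}

These two statements are \cite[Thm.~1.3, Cor.~1.4]{N}, where the error in (a) is $O(\ve)$ and the convergence is weak. The next one is \cite[Thm.~1.7]{N}. It concerns the symmetric tensor
\[
h^\ve:=\frac{\ve^{m+2}}{d_m}\,\bsE\bigl(du^\ve\otimes du^\ve\bigr).
\]

\begin{theorem}[\textbf{Recovery of the metric}]\label{th:metric}
As $\ve\to0$, the tensors $h^\ve$ converge to $g$ in $C^2$. In particular, $h^\ve$ is a Riemann metric for small $\ve$, and its sectional curvatures converge uniformly to those of $g$.
\end{theorem}

We do not revisit the results of \cite{N} on the further limit $m\to\infty$.

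\subsection{Some perspective}
The difficulty in Theorem \ref{th:main} is analytic. One must show that at scale $\ve$ the kernel $\eE^\ve$ and its derivatives agree with their Euclidean counterparts, up to a power of $\ve$. In \cite{N} this is done by constructing Hadamard's parametrix for the wave equation, differentiating the resulting series of homogeneous distributions along the diagonal, and fixing the constants on a flat torus. Estimates of this kind also follow from H\"ormander's analysis of the spectral function \cite{H}, or from the semiclassical functional calculus \cite[Chap.~14]{Zw}. These routes rest on Fourier integral and pseudodifferential operators respectively.

We never describe the singularities of the wave kernel. Two observations take the place of that description.

First, after magnification by $1/\ve$, a Euclidean wave with \emph{smooth} compactly supported data solves the wave equation of $M$ up to an error $O\bigl(\ve^2(1+|t|)^2\bigr)$. By Duhamel's formula, this gives the required estimate in a fixed Sobolev space of negative order.

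Second, this weak estimate holds for all even Schwartz weights, and applying the Laplacian to the kernel merely replaces $w(t)$ by $t^2w(t)$. An induction carried out for all weights at once therefore upgrades the estimate to $C^\infty$.

The individual tools are classical. Studying functions of the Laplacian through $\cos(t\sqrt{\Delta})$ and finite propagation speed is the method of Cheeger, Gromov and Taylor \cite{CGT}. Treating an operator in magnified normal coordinates as a perturbation of a flat model is standard in local index theory and in the study of Bergman kernels; see \cite{DLM}. What we contribute is the combination above, which we have not found in the literature.

We claim no novelty for the computation of the Euclidean limit. The link between determinants and $\rho_{m+1,v}$ is due to Fyodorov \cite{Fy}. The splitting of the Hessian into a GOE matrix and a scalar appears in \cite{Fy,AW1} and is also used in \cite{N}. For isotropic fields on $\bR^m$, formulas equivalent to those in (b) are derived from it in \cite[\S3.1]{AD}; see also \cite{CS,KMI}. We apply the splitting before any conditioning, and only to the limit. This avoids the $\ve$-dependent regression in \cite{N}, as well as the separate cases $r_m>1$ and $r_m=1$.

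The $C^0$ part of Theorem \ref{th:metric} goes back to \cite{BBG,Zel}, and \cite{Zhu} treats the curvature for the heat kernel. For general weights, \cite{N} computes the $4$-jet of the squared distance function, extracts a second term from the parametrix, and determines its coefficient on the sphere. We only need to know that a second term \emph{exists}. This makes $h^\ve$ a Cauchy family in $C^2$, and its limit can only be $g$.

\subsection{The organization of the paper}
Section \ref{s:proofs} deduces the three results from one kernel estimate, Proposition \ref{prop:kernel}. Appendix \ref{s:spec} proves that estimate. Its part (ii) is used only for Theorem \ref{th:metric}. Appendix \ref{s:goe} contains the proof of Fyodorov's identity. Apart from basic analysis, we quote only the Gaussian Kac--Rice formula and the joint density of the GOE eigenvalues.

\subsection{Notations}
\begin{enumerate}
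\item $B_R$ is the open ball of radius $R$ about $0\in\bR^m$, and $\Sym_m$ is the space of real symmetric $m\times m$ matrices.
\item $\Fr(M)$ is the compact manifold of orthonormal frames. A frame at $p$ is an isometry $\be:\bR^m\to T_pM$, and it defines normal coordinates $z\mapsto\exp_p(\be z)$.
\item On $\bR^n$ we use the Sobolev norms $\|f\|_k=\|(1-\sum_j\pa_j^2)^{k/2}f\|_{L^2}$, $k\in\mathbb Z$.
\item The total variation norm of a signed measure $\mu$ is the supremum of $\int F\,d\mu$ over continuous $F$ with $|F|\le1$. The symbol $\propto$ means equality up to a positive constant factor.
\item The constants $C$, and those implied by $O(\cdot)$, never depend on $\ve$ or $\be$.
\end{enumerate}

\section{Proofs}\label{s:proofs}

\subsection{The Kac--Rice formula and the covariance kernel}
We use the following standard form of the Kac--Rice formula. It is \cite[Prop.~6.5, Thm.~6.4]{AW2}, applied in charts to the gradient; see also \cite[Chap.~11, 12]{AT}.

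\begin{theorem}\label{th:KR}
Let $u$ be a centered, a.s.\ smooth Gaussian random function on a closed Riemann manifold $(M,g)$. Assume that for every $p$ the $2$-jet $(u,\nabla u,\nabla^2u)\in\bR\times\bR^m\times\Sym_m$, computed at the origin of normal coordinates at $p$, has a density $\pi_p$. Then $u$ is a.s.\ Morse, and for bounded continuous $F$,
\[
\bsE\sum_{du(p)=0}F\bigl(u(p)\bigr)=\int_M\left(\int_{\bR\times\Sym_m}F(a)\,|\det H|\,\pi_p(a,0,H)\,da\,dH\right)dV_g(p).
\]
\end{theorem}

For a frame $\be$ at $p$ and $x,y\in\bR^m$ we set
\begin{align*}
K_{\ve,\be}(x,y)&:=\ve^m\,\eE^\ve\bigl(\exp_p(\ve\be x),\exp_p(\ve\be y)\bigr),\\
K_0(x,y)&:=\frac1{(2\pi)^m}\int_{\bR^m}e^{\ii\langle\xi,x-y\rangle}w(|\xi|)\,d\xi,\\
D_{\ve,\be}&:=\ve^{-2}\bigl(K_{\ve,\be}-K_0\bigr).
\end{align*}
The next result is proved in Appendix \ref{s:spec}.

\begin{proposition}\label{prop:kernel}
{\rm(i)} Each derivative of $D_{\ve,\be}$ is $O(1)$ as $\ve\to0$, uniformly on compact subsets of $\bR^{2m}$ and uniformly in $\be$.

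\smallskip\noindent
{\rm(ii)} For every $\be_0\in\Fr(M)$, the functions $D_{\ve,\be}$ converge in $C^\infty_{\rm loc}(\bR^{2m})$ as $(\ve,\be)\to(0,\be_0)$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}
We write $r=r_m$.

\medskip\noindent
\textbf{Step 1. Passing to the limit.}
Consider the function $\ve^{m/2}u^\ve$ on the manifold $(M,\ve^{-2}g)$, which has volume $\ve^{-m}$. In the normal coordinates $x\mapsto\exp_p(\ve\be x)$ of this metric, its covariance kernel is $K_{\ve,\be}$. By Proposition \ref{prop:kernel}(i), its $2$-jet at $x=0$ has covariance matrix $\Sigma_{\ve,\be}=\Sigma_0+O(\ve^2)$, where
\[
(\Sigma_0)_{\alpha\beta}=\frac1{(2\pi)^m}\int_{\bR^m}(\ii\xi)^\alpha\,\overline{(\ii\xi)^\beta}\,w(|\xi|)\,d\xi,\qquad|\alpha|,|\beta|\le2.
\]
This is the Gram matrix of linearly independent polynomials, for a nonnegative weight that is positive on an open set. So $\Sigma_0$ is positive definite. Therefore Theorem \ref{th:KR} applies for small $\ve$, and $u^\ve$ is a.s.\ Morse.

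Let $(S,G,\bH)\in\bR\times\bR^m\times\Sym_m$ be centered Gaussian with covariance $\Sigma_0$. Since $w(|\xi|)$ is $O(m)$-invariant, $G$ is independent of $(S,\bH)$ and has covariance $d_m\one$, while
\begin{equation}\label{eq:cov}
\begin{gathered}
\bsE(S^2)=s_m,\qquad\bsE(S\bH_{ij})=-d_m\delta_{ij},\\
\bsE(\bH_{ij}\bH_{kl})=h_m(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{gathered}
\end{equation}

For $\Sigma$ near $\Sigma_0$, the derivative with respect to $\Sigma$ of the Gaussian density $\det(2\pi\Sigma)^{-1/2}e^{-\langle\Sigma^{-1}J,J\rangle/2}$ is bounded by $Ce^{-|J|^2/C}$. Hence the densities with covariances $\Sigma_{\ve,\be}$ and $\Sigma_0$ differ by at most $C\ve^2e^{-|J|^2/C}$. Theorem \ref{th:KR} now gives, for bounded continuous $F$,
\begin{equation}\label{eq:limit}
\ve^m\int_\bR F(\ve^{m/2}t)\,\sigma^\ve(dt)=\frac{\bsE\bigl(F(S)\,|\det\bH|\bigr)}{(2\pi d_m)^{m/2}}+O\bigl(\ve^2\sup|F|\bigr).
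\end{equation}

Let $X$ have law $\gamma_{\omega_m}$ and be independent of $(S,\bH)$, and put $Y:=(S+X)/\sqrt{\cs_m}$. Applying \eqref{eq:limit} to the function $a\mapsto\bsE F\bigl((a+X)/\sqrt{\cs_m}\bigr)$, we get
\begin{equation}\label{eq:limit2}
\ve^m\int_\bR F\Bigl(\frac{t}{\sqrt{\cs_m\ve^{-m}}}\Bigr)\,\tsi^\ve(dt)=\frac{\bsE\bigl(F(Y)\,|\det\bH|\bigr)}{(2\pi d_m)^{m/2}}+O\bigl(\ve^2\sup|F|\bigr).
\end{equation}

\medskip\noindent
\textbf{Step 2. Identifying the limit.}
By \eqref{eq:cov}, $Y$ has variance $1$ and $\bsE(Y\bH_{ij})=-\sqrt{h_m/r}\,\delta_{ij}$. Take $A\in\GOE_m^1$ and standard Gaussian variables $\Lambda,\Lambda'$, all three independent. Comparing covariances, we see that the pair $(Y,\bH)$ can be realized as
\begin{equation}\label{eq:model}
Y=\frac{\Lambda}{\sqrt r}+\sqrt{\frac{r-1}r}\,\Lambda',\qquad\bH=\sqrt{h_m}\,(A-\Lambda\one).
\end{equation}
Averaging over $A$ by Lemma \ref{lem:Fy}, we find that the main term in \eqref{eq:limit2} is $\kappa\int F\,d\nu$, where
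\[
\kappa:=2^{\frac{m+4}2}\Gamma\Bigl(\frac{m+3}2\Bigr)\Bigl(\frac{h_m}{2\pi d_m}\Bigr)^{\frac m2},\qquad
\int F\,d\nu:=\bsE\bigl(F(Y)\,\theta^+_{m+1,1}(\Lambda)\bigr).
\]

The two formulas in (b) come from conditioning on $Y$ and on $\Lambda$. Both use the scaling rule $\theta^\pm_{n,1}(\lambda)=\sqrt v\,\theta^\pm_{n,v}(\sqrt v\,\lambda)$, which holds because $\GOE_n^v=\sqrt v\,\GOE_n^1$.

Given $Y=y$, the variable $\sqrt r\Lambda$ is Gaussian with mean $y$ and variance $r-1$. Since $\theta^+_{m+1,1}(\Lambda)=\sqrt r\,\theta^+_{m+1,r}(\sqrt r\Lambda)$, this gives
\begin{equation}\label{eq:nu1}
\nu=\sqrt r\,\bigl(\gamma_{r-1}*\theta^+_{m+1,r}\bigr)(y)\,\gamma_1(y)\,dy.
\end{equation}
On the other hand, $\theta^+_{m+1,1}\gamma_1=(2\pi)^{-1/2}\theta^-_{m+1,1}$, and $\eR_{1/\sqrt r}$ pushes $\theta^-_{m+1,1}\,d\lambda$ forward to $\theta^-_{m+1,1/r}\,d\lambda$. The first equality in \eqref{eq:model} thus gives
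\begin{equation}\label{eq:nu2}
\nu=\frac1{\sqrt{2\pi}}\Bigl(\theta^-_{m+1,\frac1r}*\gamma_{\frac{r-1}r}\Bigr)(y)\,dy.
\end{equation}

Taking $F=1$ in \eqref{eq:limit2} we obtain $\ve^mN^\ve=\kappa\nu(\bR)+O(\ve^2)$. By \eqref{eq:nu1}, $\kappa\nu(\bR)$ is the positive constant \eqref{eq:Cm}. This proves (a). Dividing \eqref{eq:limit2} by $\ve^mN^\ve$ proves (b), with $\tsi_m=\nu/\nu(\bR)$. \qed

\begin{remark}
By \eqref{eq:nu2}, the number $r_m$ drops out of the constant:
\[
C_m(w)=\frac{\kappa}{\sqrt{2\pi}}\int_\bR\rho_{m+1,1}(\lambda)e^{-\lambda^2/4}\,d\lambda.
\]
The factor $(2\pi)^{-1/2}$ is missing from the corresponding expression in \cite[\S2.5]{N}. This does not affect \eqref{eq:Cm}, which is stated correctly in that paper.
\end{remark}

\subsection{Proof of Corollary \ref{cor:main}}
Apply \eqref{eq:limit} to $F(\,\cdot\,/\sqrt{\cs_m})$ and divide by $\ve^mN^\ve$. This gives the asserted convergence, with
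\[
\int F\,d\sigma_m=\frac{\bsE\bigl(F(S/\sqrt{\cs_m})\,|\det\bH|\bigr)}{\bsE|\det\bH|}.
\]
Since $X$ is independent of $(S,\bH)$, we have $\gamma_{\omega_m/\cs_m}*\sigma_m=\tsi_m$. This equation determines $\sigma_m$ because the Fourier transform of a Gaussian measure has no zeros. \qed

\subsection{Proof of Theorem \ref{th:metric}}
We have $(\pa_{x_i}\pa_{y_j}K_0)(x,x)=d_m\delta_{ij}$. So, in the normal coordinates $z$ defined by $\be$,
\[
h^\ve_{ij}(z)=\delta_{ij}+\ve^2\,T^{\ve,\be}_{ij}(z/\ve),\qquad T^{\ve,\be}_{ij}(x):=\frac1{d_m}\bigl(\pa_{x_i}\pa_{y_j}D_{\ve,\be}\bigr)(x,x).
\]
By Proposition \ref{prop:kernel}(i),
\begin{equation}\label{eq:C1}
h^\ve_{ij}(0)=\delta_{ij}+O(\ve^2),\qquad\pa_{z_l}h^\ve_{ij}(0)=O(\ve).
\end{equation}
For $|\alpha|=2$ we have $\pa_z^\alpha h^\ve_{ij}(0)=\pa_x^\alpha T^{\ve,\be}_{ij}(0)$. By Proposition \ref{prop:kernel}(ii), this has a limit as $(\ve,\be)\to(0,\be_0)$, for every $\be_0$. Since $\Fr(M)$ is compact, it is Cauchy as $\ve\to0$, uniformly in $\be$.

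Thus $h^\ve$ is Cauchy for the norm
\[
\|\tau\|:=\sup_{\be}\;\max_{i,j,\,|\alpha|\le2}|\pa_z^\alpha\tau_{ij}(0)|
\]
on symmetric $2$-tensors. This norm is equivalent to the $C^2$-norm, because at $z=0$ the Christoffel symbols vanish and their derivatives are bounded uniformly in $\be$. So $h^\ve$ converges in $C^2$, and by \eqref{eq:C1} the limit is $g$. The assertion on curvatures follows, since the curvature tensor is a continuous function of the $2$-jet of the metric. \qed

\begin{remark}
For $i\ne j$ consider the expression $\pa_i\pa_j\tau_{ij}-\frac12\pa_i^2\tau_{jj}-\frac12\pa_j^2\tau_{ii}$ at $z=0$. For $\tau=g$ it is the sectional curvature $\sec_{ij}(p)$ of the plane spanned by $\pa_i,\pa_j$. For $\tau=du\otimes du$ it is $\pa_i^2u\,\pa_j^2u-(\pa_i\pa_ju)^2$. Theorem \ref{th:metric} therefore also yields the formula of \cite{N} for the curvature in terms of Hessians,
\[
\lim_{\ve\to0}\ve^{m+2}\,\bsE\Bigl(\pa_i^2u^\ve\,\pa_j^2u^\ve-(\pa_i\pa_ju^\ve)^2\Bigr)(p)=d_m\sec_{ij}(p).
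\]
\end{remark}

\appendix

\section{Spectral estimates}\label{s:spec}

Here $w$ is an arbitrary even Schwartz function. We write $K^w$, $K^w_0$, $D^w$ for the kernels of Section \ref{s:proofs}, and we usually omit the indices $\ve,\be$.

\subsection{Magnified coordinates}
Fix $c\in(0,1)$ smaller than the injectivity radius. In the normal coordinates defined by $\be$ we have, for $|z|\le c$,
\[
\Delta_g=-\sum g^{ij}(z)\pa_{z_i}\pa_{z_j}-\sum b^j(z)\pa_{z_j},\qquad dV_g=\vartheta(z)\,dz.
\]
The coefficients are smooth in $(\be,z)$. Since $g_{ij}=\delta_{ij}+O(|z|^2)$, we have $g^{ij}=\delta_{ij}+O(|z|^2)$, $b^j=O(|z|)$ and $\vartheta=1+O(|z|^2)$.

We use $x=z/\ve$ to identify $B_{c/\ve}$ with an open subset of $M$. The operator $P:=\ve^2\Delta_g$ is selfadjoint and nonnegative on $\eH:=L^2(M,\ve^{-m}dV_g)$. On $B_{c/\ve}$ the measure $\ve^{-m}dV_g$ equals $\vartheta(\ve x)\,dx$, so there the norm of $\eH$ is uniformly equivalent to the Euclidean $L^2$-norm.

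Let $P_0:=-\sum\pa_{x_j}^2$. On $B_{c/\ve}$ define a function $a$ and a second order operator $Q$ by
\[
\frac1{\vartheta(\ve x)}=1+\ve^2a(x),\qquad P=P_0+\ve^2Q.
\]
Explicitly,
\[
Q=-\sum\frac{g^{ij}(\ve x)-\delta_{ij}}{\ve^2}\,\pa_{x_i}\pa_{x_j}-\sum\frac{b^j(\ve x)}{\ve}\,\pa_{x_j}.
\]
Taylor's formula with integral remainder yields the following property.
\begin{itemize}
\item[$(*)$] The function $a$ and the coefficients of $Q$ are smooth in $(\ve,\be,x)$ up to $\ve=0$, and they are bounded by $C(1+|x|)^2$ on $B_{c/\ve}$.
\end{itemize}

\subsection{Comparing two waves}
Let $1\le R<c/\ve$ and $\phi\in C_0^\infty(B_R)$. Consider a wave on $M$, a wave on $\bR^m$, and their normalized difference on $B_{c/\ve}$:
\[
U(t):=\cos(t\sqrt P)\bigl((1+\ve^2a)\phi\bigr),\qquad V(t):=\cos(t\sqrt{P_0})\,\phi,\qquad Z(t):=\frac{U(t)-V(t)}{\ve^2}.
\]
The factor $1+\ve^2a$ cancels the density $\vartheta(\ve y)$, so that
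\[
w(\sqrt P)\bigl((1+\ve^2a)\phi\bigr)=\int K^w(\cdot,y)\phi(y)\,dy,\qquad w(\sqrt{P_0})\phi=\int K_0^w(\cdot,y)\phi(y)\,dy.
\]
Since $w$ is even, $w(\lambda)=\frac1{2\pi}\int\widehat w(t)\cos(t\lambda)\,dt$. Hence, for $\psi\in C_0^\infty(B_R)$,
\begin{equation}\label{eq:pair}
\iint D^w(x,y)\,\psi(x)\phi(y)\,dx\,dy=\frac1{2\pi}\int_\bR\widehat w(t)\left(\int\psi\,Z(t)\,dx\right)dt.
\end{equation}

\begin{lemma}\label{lem:wave}
There is a constant $C$, depending only on $(M,g)$, $c$ and $R$, such that
\[
\|Z(t)\|_{L^2(B_R)}\le C(1+|t|)^4\|\phi\|_2\qquad\text{for all }t\in\bR.
\]
\end{lemma}

\begin{proof}
If $R+|t|\ge c/\ve$, then $\ve^{-2}\le C(1+|t|)^2$. The estimate then holds because the two cosines are contractions of $\eH$ and $L^2(\bR^m)$ respectively.

Assume that $R+|t|<c/\ve$, and let $|s|\le|t|$. The Euclidean wave $V(s)$ is smooth and supported in $B_{R+|s|}$, and $\|V(s)\|_2\le\|\phi\|_2$. So $V(s)$ and $Z(s)$ are smooth functions on $M$, and
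\[
\pa_s^2Z+PZ=-QV,\qquad Z(0)=a\phi,\qquad\pa_sZ(0)=0.
\]
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
Z(t)=\cos(t\sqrt P)(a\phi)-\int_0^t\!\int_0^{t-s}\cos(\tau\sqrt P)\,QV(s)\,d\tau\,ds.
\end{equation}
By $(*)$ we have $\|a\phi\|_\eH\le C\|\phi\|_2$ and $\|QV(s)\|_\eH\le C(1+|s|)^2\|\phi\|_2$. Taking norms in \eqref{eq:duhamel} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}(i)}
By the Sobolev embedding theorem, it suffices to prove the following assertion for every integer $k\ge-m-3$.
\begin{itemize}
\item[$(A_k)$] For every even Schwartz function $w$ and every $\chi\in C_0^\infty(\bR^{2m})$, we have $\|\chi D^w\|_k=O(1)$ as $\ve\to0$.
\end{itemize}

Choose $\chi_1\in C_0^\infty(\bR^m)$ such that $\chi_1\otimes\chi_1=1$ on $\supp\chi$. In \eqref{eq:pair} take $\psi(x)=\chi_1(x)e^{-\ii\langle\xi,x\rangle}$ and $\phi(y)=\chi_1(y)e^{-\ii\langle\eta,y\rangle}$. Since $\widehat w$ decays rapidly, Lemma \ref{lem:wave} bounds the Fourier transform of $(\chi_1\otimes\chi_1)D^w$ at $(\xi,\eta)$ by $C(1+|\eta|^2)$. Hence $\|(\chi_1\otimes\chi_1)D^w\|_{-m-3}=O(1)$. Multiplying by $\chi$ gives $(A_{-m-3})$.

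Now assume $(A_k)$. Let $L_0$ be the Euclidean Laplacian of $\bR^{2m}$. Put $\mathcal Q:=Q_x+Q_y$ and $L:=P_x+P_y=L_0+\ve^2\mathcal Q$, where the subscript indicates the variable on which an operator acts. The function $\widetilde w(t):=t^2w(t)$ is again even and Schwartz. From the definitions of the kernels, $LK^w=2K^{\widetilde w}$ and $L_0K_0^w=2K_0^{\widetilde w}$. Therefore $LD^w=2D^{\widetilde w}-\mathcal QK_0^w$, and $f:=\chi D^w$ satisfies
\[
(1+L)f=\chi\bigl(D^w+2D^{\widetilde w}-\mathcal QK_0^w\bigr)+[L,\chi]D^w.
\]
The commutator $[L,\chi]$ has order one, and its coefficients are supported in $\supp\chi$. By $(*)$, these coefficients and those of $\mathcal Q$ are bounded near $\supp\chi$ with all their derivatives. So $(A_k)$, applied to both $w$ and $\widetilde w$, gives $\|(1+L)f\|_{k-1}=O(1)$. Finally,
\[
\|f\|_{k+1}=\|(1+L_0)f\|_{k-1}\le\|(1+L)f\|_{k-1}+C\ve^2\|f\|_{k+1}.
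\]
The norm $\|f\|_{k+1}$ is finite since $f\in C_0^\infty$, so for small $\ve$ the last term can be absorbed on the left. This proves $(A_{k+1})$. \qed

\subsection{Proof of Proposition \ref{prop:kernel}(ii)}
All limits are taken as $(\ve,\be)\to(0,\be_0)$. By part (i) and the Arzel\`a--Ascoli theorem, it is enough to show that \eqref{eq:pair} converges for all $R$, $\phi$, $\psi$. By Lemma \ref{lem:wave} and dominated convergence, it is enough to show that $Z(t)$ converges in $L^2(B_R)$ for each fixed $t$.

For small $\ve$ we may use \eqref{eq:duhamel}. Let $f_{\ve,\be}$ be one of the functions $a\phi$ or $QV(s)$, $|s|\le|t|$, that appear there. It is supported in a fixed compact subset of $B_{R+|t|}$, and by $(*)$ it converges uniformly to some $f\in C_0^\infty(B_{R+|t|})$. Hence $\|f_{\ve,\be}-(1+\ve^2a)f\|_\eH\to0$. Lemma \ref{lem:wave}, applied to $f$ and the radius $R+|t|$, then shows that for every $\tau$
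\[
\cos(\tau\sqrt P)f_{\ve,\be}\to\cos(\tau\sqrt{P_0})f\quad\text{in }L^2(B_R).
\]
The integrand in \eqref{eq:duhamel} is uniformly bounded in $L^2(B_R)$, so $Z(t)$ converges. \qed

\section{Determinants of random symmetric matrices}\label{s:goe}

The unordered eigenvalues of a matrix in $\GOE_n^1$ have the joint density
\begin{equation}\label{eq:goe}
\frac1{\eZ_n}\prod_{i<j}|x_i-x_j|\prod_{i}e^{-x_i^2/4},\qquad
\eZ_n=2^{\frac{n(n+1)}4}(2\pi)^{\frac n2}\prod_{j=1}^n\frac{\Gamma(1+\frac j2)}{\Gamma(\frac32)};
\end{equation}
see \cite[Thm.~3.3.1]{Me}, whose variables are ours divided by $\sqrt2$.

\begin{lemma}[Fyodorov \cite{Fy}]\label{lem:Fy}
For $A\in\GOE_m^1$ and $\lambda\in\bR$,
\[
\bsE\,|\det(A-\lambda\one)|=2^{\frac{m+4}2}\,\Gamma\Bigl(\frac{m+3}2\Bigr)\,\theta^+_{m+1,1}(\lambda).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:goe} take $n=m+1$, set $x_{m+1}=\lambda$, and integrate over $x_1,\dots,x_m$. The factors involving $\lambda$ are $e^{-\lambda^2/4}\prod_{i\le m}|x_i-\lambda|$, so
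\[
\rho_{m+1,1}(\lambda)=\frac{\eZ_m}{\eZ_{m+1}}\,e^{-\lambda^2/4}\,\bsE\,|\det(A-\lambda\one)|.
\]
It remains to note that $\eZ_{m+1}/\eZ_m=2^{\frac{m+4}2}\Gamma(\frac{m+3}2)$.
\end{proof}

\end{document}
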